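\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{slashed}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\SL}{{\cal S}_{L}}
\newcommand{\ac}{{\cal A}}
\newcommand{\nb}{{\cal U}}
\newcommand{\scri}{{\mathfrak I}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}

\begin{document}

\title{Exact divergence of a quantum thermal state at the
velocity of light surface of Kerr space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the complete singular part, at the velocity of light surface,
of the renormalized stress tensor of a Dirac field in the thermal state
which co-rotates with a Kerr black hole. The field may have any mass,
and nothing is assumed about the form of the tensor. The singular part
is local. Its leading term grows as the tenth power of the Lorentz
factor, with a coefficient that depends on neither the temperature nor
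the mass of the field. The isotropic tensor obtained by Ottewill and
Winstanley is present, but is smaller by four powers. Close to the
surface the stress tensor is not isotropic in any frame.
\end{abstract}

\maketitle

Kay and Wald~\cite{kw} showed that a scalar field on Kerr space-time
has no state with all the symmetry and regularity of the Hartle-Hawking
(HH) vacuum of a Schwarzschild black hole. The obstruction is that the
Killing vector which generates the horizon becomes space-like beyond
the velocity of light surface $\SL$. Pinamonti, Sanders and
Verch~\cite{psv} have since proved that a thermal state, whether
bosonic or fermionic, cannot be Hadamard where the vector defining it
is space-like. Neither theorem says what happens to the stress tensor
as $\SL$ is approached from within.

For bosons there is no satisfactory state in which to ask this
question. The state of Frolov and Thorne~\cite{ft} is ill-defined off
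the axis, and that of Candelas, Chrzanowski and Howard~\cite{cch} is
not an equilibrium state~\cite{ow1}. A mirror restores equilibrium, but
only by cutting $\SL$ out of the space-time~\cite{do}. For fermions the
co-rotating thermal state does exist. It was introduced by Casals
{\em et al.}~\cite{kermions}, whose numerical work for a massless field
indicates that it is regular between the horizon and $\SL$ and diverges
on $\SL$.

The analytic result on this divergence is due to Ottewill and
Winstanley~\cite{ow}. Following~\cite{ft}, they assumed that the
difference of the stress tensors in a thermal state and in the Boulware
vacuum is traceless and isotropic in the rigidly rotating frame.
Conservation then makes its tetrad components proportional to
$\gamma^{4}$ near $\SL$, where $\gamma$ is the Lorentz factor of the
frame, so that its largest co-ordinate components grow as $\gamma^{6}$.
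They left open whether the assumption holds. In flat space it does not:
the closed forms found by Ambru\c{s} and Winstanley~\cite{aw} for
rotating massless fermions contain anisotropic terms which dominate
near the light cylinder~\cite{ambrus} (see also~\cite{pbb}). Those
calculations rest on sums which can be done exactly, and we know of no
corresponding result for Kerr.

In this letter we remove the isotropy assumption and determine the
stress tensor of the Dirac field near $\SL$ up to a term which is
smooth across $\SL$. We write the thermal two-point function as an
integral along the Killing flow and separate short times from long
times, as in H\"ormander's treatment of spectral
functions~\cite{horm68}. Short times give a residue of the Hadamard
parametrix. Local expressions of this kind are familiar from high
temperature and derivative expansions~\cite{fursaev,bp}, and Hadamard
coefficients along a Killing flow are used in~\cite{sz} to compute
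wave trace invariants. Such expansions give no control near $\SL$,
where the acceleration is much larger than the local temperature. The
control comes instead from the Kerr geodesics, which we use to prove
that long times contribute no singularity at all. We take the
signature $(-+++)$ and set $G=c=\hbar=k_{B}=1$. Tetrad indices are
enclosed in brackets.

We start with the geometry. Let $0<a\le M$ and, as in~\cite{ft,ow},
write the metric outside the horizon as
\be
ds^{2}=-\alpha^{2}dt^{2}+\rho^{2}\Delta^{-1}dr^{2}+\rho^{2}d\theta^{2}
+\tilde\Omega^{2}(d\phi-\Omega\,dt)^{2}.
\ee
Here $\rho^{2}=r^{2}+a^{2}\cos^{2}\theta$ and
$\Delta=r^{2}-2Mr+a^{2}=(r-r_{H})(r-r_{-})$ with $r_{-}\le r_{H}$. With
$\Sigma=(r^{2}+a^{2})^{2}-\Delta a^{2}\sin^{2}\theta$, the other
functions are $\alpha^{2}=\Delta\rho^{2}/\Sigma$, $\Omega=2Mra/\Sigma$
and $\tilde\Omega^{2}=\Sigma\sin^{2}\theta/\rho^{2}$. The horizon has
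angular velocity $\Omega_{H}=a/(r_{H}^{2}+a^{2})$, which exceeds
$\Omega$ for $r>r_{H}$. We put
\be
\xi=\partial_{t}+\Omega_{H}\partial_{\phi},\qquad
N=-\xi\cdot\xi=\alpha^{2}\gamma^{-2},
\ee
where $\gamma=(1-v^{2})^{-1/2}$ and
$v=(\Omega_{H}-\Omega)\tilde\Omega/\alpha$. Explicitly,
\be
N=\frac{\Delta}{\rho^{2}}
\left[(1-a\Omega_{H}\sin^{2}\theta)^{2}
-\Omega_{H}^{2}h(r)\sin^{2}\theta\right],
\qquad
h(r)=(r+r_{H})^{2}\,\frac{r-r_{H}}{r-r_{-}} .
\label{eq:h}
\ee
The surface $\SL$ is the set where $N=0$ and $r>r_{H}$. It does not
meet the axis. Since $h'(r)>0$ for $r>r_{H}$, we have
$\partial_{r}N<0$ on $\SL$.

The locally non-rotating frame
$\hat e_{t}=\alpha^{-1}(\partial_{t}+\Omega\partial_{\phi})$,
$\hat e_{\phi}=\tilde\Omega^{-1}\partial_{\phi}$ is regular on $\SL$.
Where $N>0$, the rigidly rotating tetrad consists of
\be
u=e_{(t)}=\gamma(\hat e_{t}+v\hat e_{\phi})=N^{-1/2}\xi,\qquad
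e_{(\phi)}=\gamma(v\hat e_{t}+\hat e_{\phi}),
\label{eq:tetrad}
\ee
and unit vectors $e_{(r)}$, $e_{(\theta)}$ along $\partial_{r}$,
$\partial_{\theta}$. We shall also need a null vector $n$ and the
acceleration of $u$:
\be
n=u-e_{(\phi)}=\gamma(1-v)(\hat e_{t}-\hat e_{\phi}),\qquad
\ac_{\mu}=\frac{\nabla_{\mu}N}{2N}.
\ee
As $\SL$ is approached $v\to1$, so the Boyer-Lindquist components of
$u$ are $O(\gamma)$ and those of $n$ are $O(\gamma^{-1})$. The norm
$|\ac|$ is of exact order $\gamma^{2}$.

The field is a four-component spinor obeying
$(\slashed\nabla+m)\psi=0$, with Dirac matrices satisfying
$\{\Gamma^{\mu},\Gamma^{\nu}\}=2g^{\mu\nu}$ and with
$\bar\psi=i\psi^{\dagger}\Gamma^{(0)}$. The surfaces of constant $t$
are Cauchy surfaces for the exterior. The flow $\Phi_{s}$ of $\xi$
lifts to spinors, and pull-back by it is a unitary group
$\Phi_{s}^{*}=e^{-is\tilde H}$ on solutions of finite Dirac norm. For
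a bispinor $X(x,x')$ we write $X_{s}$ for the result of applying
$\Phi_{s}^{*}$ to the first argument. Let
$S(x,x')=\{\psi(x),\bar\psi(x')\}$ be the anticommutator.

For each $0<\beta<\infty$ the field algebra has exactly one state which
satisfies the KMS condition for this flow at inverse temperature
$\beta$~\cite{br}. Its two-point function is
$W=\langle\psi(x)\bar\psi(x')\rangle_{\beta}
=(1+e^{-\beta\tilde H})^{-1}S$. For $m=0$ and at the Hawking
temperature this is the HH state of~\cite{kermions}. Taking the Fourier
transform of the Fermi factor gives the identity of distributions
\be
W=\frac{i}{2\pi}\int_{-\infty}^{\infty}k(s+i0)\,S_{s}\,ds,
\label{eq:W}
\ee
where
\be
k(s)=\frac{\pi}{\beta\sinh(\pi s/\beta)}
=\frac1s-\frac{\pi^{2}s}{6\beta^{2}}
+\frac{7\pi^{4}s^{3}}{360\beta^{4}}+O(s^{5}).
\label{eq:k}
\ee

We use the following standard facts about the Hadamard
expansion~\cite{hadamard,dhp}. Let $\sigma(x,x')$ be half the squared
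geodesic distance. Because the metric is analytic, each point has a
neighbourhood ${\cal O}$ in which the Hadamard coefficients $U$, $V$ of
$\slashed\nabla^{2}-m^{2}$ are analytic bispinors, and
\be
S=Z^{+}-Z^{-},\qquad
Z=\frac{1}{8\pi^{2}}(m-\slashed\nabla)
\left(\frac{U}{\sigma}+V\ln\sigma\right).
\label{eq:Z}
\ee
Here $Z^{\pm}$ are the boundary values obtained by displacing $x$ by
$\mp i0$ times a future-directed time-like vector. We denote the
coefficient of $\ln\sigma$ in $Z$ by
$J=(m-\slashed\nabla)V/8\pi^{2}$. At time-like separation
$S=\pm2\pi iJ$, with the upper sign when $x$ is later than $x'$.
Wherever $W-Z^{+}$ is smooth near $x'=x$, the renormalized stress
tensor is
\be
\langle\hat T_{\mu\nu}\rangle_{\beta}
={\cal T}_{\mu\nu}[W-Z^{+}]+C_{\mu\nu},\qquad
{\cal T}_{\mu\nu}[X]=-\tfrac12\tr
\left[\Gamma_{(\mu}(\nabla_{\nu)}-\nabla'_{\nu)})X\right]_{x'=x}.
\label{eq:ren}
\ee
The tensor $C_{\mu\nu}$ is a polynomial in $m$, the curvature and its
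derivatives. It contains all the renormalization ambiguities, including
the unit of length in the logarithm, and it is smooth across $\SL$.

\medskip\noindent
{\bf Theorem.} {\em Let $0<a\le M$, $m\ge0$ and $0<\beta<\infty$. Each
point of $\SL$ has a neighbourhood $\nb$ such that, in the part of
$\nb$ where $N>0$, the renormalized stress tensor exists and equals
\be
\langle\hat T_{\mu\nu}\rangle_{\beta}
=A_{\mu\nu}+\frac{B_{\mu\nu}}{\beta^{2}}
+\frac{7\pi^{2}}{180\beta^{4}N^{2}}(g_{\mu\nu}+4u_{\mu}u_{\nu})
-\frac{m^{4}}{16\pi^{2}}g_{\mu\nu}\ln N+F_{\mu\nu},
\label{eq:main}
\ee
with $F_{\mu\nu}$ smooth on the whole of $\nb$. The tensors $A$ and $B$
are independent of $\beta$ and are given in terms of the local geometry
by~(\ref{eq:AB}) below. Each is an analytic tensor divided by a power
of $N$. In the tetrad~(\ref{eq:tetrad}), ordered as $t,\phi,r,\theta$,
\begin{align}
A^{(a)(b)}&=\frac{|\ac|^{4}}{72\pi^{2}}
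\begin{pmatrix}1&14&0&0\\14&-5&0&0\\0&0&3&0\\0&0&0&3\end{pmatrix}
+O(\gamma^{6}),
\label{eq:A}\\
B^{(a)(b)}&=\frac{|\ac|^{2}}{18N}
\begin{pmatrix}3&1&0&0\\1&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix}
+O(\gamma^{4}).
\label{eq:B}
\end{align}
In particular, the Boyer-Lindquist components satisfy
\be
\langle\hat T_{\mu\nu}\rangle_{\beta}
=\frac{|\nabla N|^{4}}{48\pi^{2}N^{5}}\,\xi_{\mu}\xi_{\nu}+O(N^{-4}).
\label{eq:lead}
\ee}

To prove the theorem, fix $x_{0}\in\SL$, at radius $r_{0}$ and (without
loss of generality) at $t=0$. Choose $\delta>0$ and a neighbourhood
$\nb$ of $x_{0}$ such that $\Phi_{s}(\nb)\subset{\cal O}$ for
$|s|\le2\delta$. Let $\chi$ be a real, even, smooth function supported
in $(-2\delta,2\delta)$ and equal to $1$ on $[-\delta,\delta]$.
Then~(\ref{eq:W}) becomes
\be
W=\frac{i}{2\pi}\int\chi(s)k(s+i0)S_{s}\,ds+{\cal K},\qquad
{\cal K}=\int q(s)S_{s}\,ds,
\label{eq:split}
\ee
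where $q=i(1-\chi)k/2\pi$ is a Schwartz function which vanishes for
$|s|\le\delta$.

\medskip\noindent
{\bf Lemma.} {\em If $\nb$ is small enough, ${\cal K}$ is smooth on
$\nb\times\nb$.}
\medskip

We first show that light rays of zero co-rotating energy leave $\nb$
and do not come back. A null geodesic with energy $\omega=-p_{t}$ and
angular momentum $L=p_{\phi}$ is governed by the Hamiltonian
\be
\tfrac12\rho^{2}g^{\mu\nu}p_{\mu}p_{\nu}
=\tfrac12\left[\Delta p_{r}^{2}
-\frac{[(r^{2}+a^{2})\omega-aL]^{2}}{\Delta}
+p_{\theta}^{2}
+\left(\frac{L}{\sin\theta}-a\omega\sin\theta\right)^{2}\right].
\ee
Suppose that $p\cdot\xi=0$, that is, $\omega=\Omega_{H}L$. Then
$\omega\ne0$, since otherwise $p$ would be space-like, and the second
term in the bracket is $-\omega^{2}h(r)$. With
$y=\Delta^{1/2}p_{r}$ and a future-directed parameter $\lambda$,
Hamilton's equations give
\be
\frac{dr}{d\lambda}=\Delta^{1/2}y,\qquad
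\frac{dy}{d\lambda}=\tfrac12\Delta^{1/2}\omega^{2}h'(r)>0 .
\label{eq:escape}
\ee
At $x_{0}$ the only null direction orthogonal to $\xi$ is that of $\xi$
itself, for which $y=0$. On this geodesic, therefore, $\pm y>0$ and
$r>r_{0}+\eta$ at $t=\pm\delta/2$, for some $\eta>0$. By compactness,
the null directions orthogonal to $\xi$ at points near $x_{0}$ are all
close to this one. We may thus shrink $\nb$ so that it lies in
$\{|t|<\delta/4,\ |r-r_{0}|<\eta\}$ and the same inequalities hold for
every null geodesic through $\nb$ with $p\cdot\xi=0$.
By~(\ref{eq:escape}), each such geodesic stays in $r>r_{0}+\eta$ for
all $|t|\ge\delta/2$, and $r\to\infty$ in both directions. In
particular it misses every $\Phi_{s}(\nb)$ with $|s|\ge\delta$.

Put $w=1/r$. In outgoing Kerr co-ordinates the metric
$\tilde g=w^{2}g$ extends analytically across
$\scri^{+}=\{w=0\}$ (see~\cite{hn}). Along our geodesics
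$y^{2}-\omega^{2}h$ is constant, so $dw/d\lambda\to-|\omega|$ in the
future, while the retarded time and the angles have bounded
$\lambda$-derivatives. Hence they cross $\scri^{+}$ transversally. The
same is true at $\scri^{-}$.

Now let $f$ be a square-integrable spinor with compact support in
$\nb$. We claim that ${\cal K}f$ is smooth in $\nb$. We treat the part
of the integral with $s\le-\delta$; the other part is handled in the
same way with future and past exchanged. The operator $S$ is a constant
multiple of the difference of the advanced and retarded Green
operators. The source $\Phi_{s}^{*}f$ is supported in
$\Phi_{|s|}(\nb)$, which is later than $\nb$, so its retarded solution
vanishes in $\nb$. It is therefore enough to consider
\be
\Psi=\int_{-\infty}^{-\delta}q(s)\,\Phi_{s}^{*}\psi_{f}\,ds,
\ee
where $\psi_{f}$ is the advanced solution with source $f$.

By current conservation the Dirac norm of $\psi_{f}$ on surfaces of
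constant $t$ is bounded in $t$. Integrating by parts in $s$, we see
that ${\cal L}_{\xi}^{j}\Psi$ is locally square-integrable for every
$j$. Also $\Psi$ solves the homogeneous Dirac equation outside the sets
$\Phi_{|s|}(\nb)$, $|s|\ge\delta$. Its wave front set over $\nb$ can
thus contain only null covectors with $p\cdot\xi=0$. Fix one of these,
and let ${\cal C}$ be the segment of its bicharacteristic which runs
from $\nb$ to just beyond $\scri^{+}$. This segment avoids the source
of $\Psi$.

Causal curves obey $|dr/dt|\le\alpha\Delta^{1/2}/\rho\le1$. At a point
with $t\ge0$ and $r\ge R$, only $|s|\ge R-{\rm const}$ can therefore
contribute to $\Psi$. Since $q$ decreases rapidly, the Dirac norm of
$\Psi$ in $r\ge R$ falls faster than any power of $R$, uniformly for
$t\ge0$. Passing to $\tilde\Psi=w^{-3/2}\Psi$, and to a frame and
volume element which are smooth for $\tilde g$, introduces only factors
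bounded by powers of $r$. Consequently, near the point where ${\cal C}$
meets $\scri^{+}$,
\be
w^{-j}\tilde\Psi\in L^{2}\quad\mbox{for all }j .
\label{eq:decay}
\ee
By conformal covariance, the Dirac operator $\tilde D$ of $\tilde g$
satisfies $\tilde D\tilde\Psi=-mw^{-1}\tilde\Psi$ near ${\cal C}$, and
so
\be
\tilde D^{2}\tilde\Psi=w^{-2}b\,\tilde\Psi
\label{eq:conf}
\ee
for a smooth matrix $b$. Extend both $\tilde\Psi$ and the right-hand
side by zero to $w\le0$. Equation~(\ref{eq:conf}) then holds across
$w=0$: if $\tilde\Psi$ is cut off smoothly at $w\sim\epsilon$, the
commutator terms tend to zero with $\epsilon$ by~(\ref{eq:decay}).

The principal symbol of $\tilde D^{2}$ is real and scalar, so the
theorem on propagation of singularities applies~\cite{horm}. It states
that if $\tilde D^{2}\tilde\Psi$ is microlocally in the Sobolev space
$H^{\ell}$ along ${\cal C}$, and $\tilde\Psi$ is in $H^{\ell+1}$ at one
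point of ${\cal C}$, then $\tilde\Psi$ is in $H^{\ell+1}$ along all of
${\cal C}$. The second hypothesis always holds here, because
$\tilde\Psi=0$ for $w<0$.

Suppose that $\tilde\Psi$ is in $H^{\ell}$ along ${\cal C}$, as it is
for $\ell=0$. Then $w^{-2}b\tilde\Psi$ is in $H^{\ell-1/2}$ along
${\cal C}$. This needs proof only at $w=0$. There we use a dyadic
partition of unity to write $w^{-2}b=\sum_{j}b_{j}$, where $b_{j}$ is
smooth and supported in $w\sim2^{-j}$, and each of its $C^{l}$ norms
grows at most as a power of $2^{j}$. Let $\Pi$ be a compactly supported
pseudodifferential operator of order zero, elliptic at the point in
question and microsupported where $\tilde\Psi$ is in $H^{\ell}$.
Multiplication by smooth matrices $b'$ preserves microlocal regularity,
so by the closed graph theorem $b'\mapsto\Pi b'\tilde\Psi$ is
continuous from $C^{\infty}$ to $H^{\ell}$. Thus
$\|\Pi b_{j}\tilde\Psi\|_{H^{\ell}}$ grows at most as a power of
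$2^{j}$. By~(\ref{eq:decay}), $\|\Pi b_{j}\tilde\Psi\|_{L^{2}}$ falls
faster than any power of $2^{-j}$. By interpolation
$\sum_{j}\Pi b_{j}\tilde\Psi$ converges in $H^{\ell-1/2}$, as asserted.

The propagation theorem now puts $\tilde\Psi$ in $H^{\ell+1/2}$ along
${\cal C}$, and by induction in every $H^{\ell}$. So $\Psi$ is
microlocally in every $H^{\ell}$ at every covector over $\nb$, and is
smooth in $\nb$. This proves the claim. By the closed graph theorem
again, all $x$-derivatives of the kernel ${\cal K}(x,x')$ are locally
square-integrable on $\nb\times\nb$. Since $q(-s)=\overline{q(s)}$ the
kernel is hermitian, and the same holds for all $x'$-derivatives.
Elliptic regularity completes the proof of the lemma.

We turn to the first term in~(\ref{eq:split}). For $x\in\nb$ the
function $\sigma(\Phi_{s}x,x)$ is analytic and even in $s$, so
\be
\sigma(\Phi_{s}x,x)=-\tfrac12s^{2}\left[N(x)+s^{2}c(s,x)\right],
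\label{eq:sigma}
\ee
with $c$ analytic across $\SL$. Fix $x_{1}\in\nb$ with $N(x_{1})>0$.
Its orbit is time-like, so~(\ref{eq:sigma}) is negative at $x_{1}$ for
real $s$ with $0<|s|\le2\delta$. Take $\epsilon<\min(\delta,\beta)$ so
small that the bracket has no zero in the complex disc
$|s|\le\epsilon$, and let $x$ and $x'$ be sufficiently close to
$x_{1}$. For $\epsilon\le|s|\le2\delta$ the points $\Phi_{s}x$ and $x'$
are then time-like separated, and $S_{s}=2\pi i\,{\rm sgn}(s)J_{s}$.

By Rouch\'e's theorem $\sigma(\Phi_{s}x,x')$ has two zeros in the disc,
counted with multiplicity. Both are real, because the function is
negative at $s=\pm\epsilon$ and non-negative when $\Phi_{s}x$ and $x'$
have the same $t$. Hence $Z_{s}$ is holomorphic in the open lower and
upper half-discs, with boundary values $Z_{s}^{+}$ and $Z_{s}^{-}$
respectively. On $[-\epsilon,\epsilon]$ we write
$S_{s}=Z^{+}_{s}-Z^{-}_{s}$ and move the integral of $Z^{-}_{s}$ to the
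upper semicircle. In the integral of $Z^{+}_{s}$ we use
$k(s+i0)=k(s-i0)-2\pi i\delta(s)$, and move the first part to the lower
semicircle. The delta function contributes exactly $Z^{+}$, leaving
\be
W-Z^{+}=\frac{i}{2\pi}\oint_{|s|=\epsilon}k(s)Z_{s}\,ds
-\int_{|s|\ge\epsilon}\chi(s)|k(s)|J_{s}\,ds+{\cal K},
\label{eq:contour}
\ee
with the circle taken anticlockwise. The right-hand side is smooth near
$(x_{1},x_{1})$, so the stress tensor~(\ref{eq:ren}) exists.

To evaluate it, separate the logarithm by writing
\be
{\cal T}_{\mu\nu}[Z_{s}]
=P_{\mu\nu}(s)+Q_{\mu\nu}(s)\ln\sigma(\Phi_{s}x,x),\qquad
Q_{\mu\nu}(s)={\cal T}_{\mu\nu}[J_{s}].
\label{eq:PQ}
\ee
Both $Q$ and $\sigma(\Phi_{s}x,x)^{3}P$ are analytic in $s$ and $x$,
on both sides of $\SL$. On the two semicircles the logarithm is
$\ln(-s^{2})+\ln[(N+s^{2}c)/2]$, with the principal branch in the first
term. The second term is holomorphic in the disc, and it contributes
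$-Q(0)\ln(N/2)$ to~(\ref{eq:contour}). The first contributes
$-2Q(0)\ln\epsilon+o(1)$ as $\epsilon\to0$. Together with the real
integral in~(\ref{eq:contour}), this has the limit
\be
-\int\chi(s)|k(s)|\left[Q(s)-Q(0)\right]ds+{\rm const}\times Q(0),
\ee
which is smooth on all of $\nb$. So are ${\cal T}[{\cal K}]$, by the
lemma, and $C_{\mu\nu}$. We have therefore shown that
\be
\langle\hat T_{\mu\nu}\rangle_{\beta}
=-\mathop{\rm Res}_{s=0}\left[k(s)P_{\mu\nu}(s)\right]
-Q_{\mu\nu}(0)\ln N+F_{\mu\nu},
\label{eq:res}
\ee
with $F_{\mu\nu}$ smooth on $\nb$.

The coefficient of the logarithm is fixed by conservation. The bispinor
$J$ is proportional to $S$ at time-like separation, so by analyticity
it solves the Dirac equation and its adjoint throughout
${\cal O}\times{\cal O}$. Hence $Q_{\mu\nu}(0)$ is conserved. It is
also a polynomial of dimension four in $m$, the curvature and its
derivatives. On a four-dimensional vacuum space-time any such symmetric
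tensor is a scalar times $g_{\mu\nu}$: terms linear in the Weyl tensor
vanish by the Bianchi identities, and terms quadratic in it are pure
trace. The scalar must then be constant, and letting $r\to\infty$ shows
that it has its flat space value. In flat space
$V=m^{2}/2+m^{4}\sigma/8+\cdots$, which gives
\be
Q_{\mu\nu}(0)=\frac{4}{8\pi^{2}}\,
\partial_{\mu}\partial_{\nu}V\Big|_{x'=x}
=\frac{m^{4}}{16\pi^{2}}\,g_{\mu\nu}.
\label{eq:Q}
\ee

It remains to analyse the residue. At a point with $N>0$, expand $P$ in
the proper time $\tau=N^{1/2}s$, and define the antisymmetric tensor
$\varpi$:
\be
P(s)=\sum_{j}P_{j}\tau^{j},\qquad
\varpi^{\mu}{}_{\nu}=N^{-1/2}\nabla_{\nu}\xi^{\mu}.
\ee
Use normal co-ordinates and a radially parallel frame based on the
tetrad~(\ref{eq:tetrad}) at that point. The Taylor coefficients of
$\sigma$, $U$ and $V$ are universal polynomials in $m$ and the tetrad
components of the derivatives $\nabla^{l}{\rm Riem}$, $l\ge0$, of the
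Riemann tensor. The second and higher derivatives of a Killing vector
are expressed through the curvature, $\xi$ and $\nabla\xi$. Hence the
Taylor coefficients in $\tau$ of the flow and of its spin lift are
universal polynomials in the curvature components and those of
$\varpi$. Since $\sigma(\Phi_{s}x,x)=-\frac12\tau^{2}[1+O(\tau^{2})]$,
division by $\sigma$ introduces no other denominators than $\tau$.

The tetrad components of $P_{j}$ are thus universal polynomials in
$\varpi$, $m$ and $\nabla^{l}{\rm Riem}$. Give these the weights $1$,
$1$ and $l+2$. A constant rescaling of lengths shows that $P_{j}$ is
homogeneous of weight $4+j$, so it vanishes for $j<-4$.
From~(\ref{eq:k}), the first term in~(\ref{eq:res}) is
\be
A+\frac{B}{\beta^{2}}-\frac{7\pi^{4}}{360\beta^{4}N^{2}}P_{-4},
\qquad
A=-P_{0},\qquad B=\frac{\pi^{2}}{6N}P_{-2}.
\label{eq:AB}
\ee
By~(\ref{eq:sigma}) and~(\ref{eq:PQ}), $A$ and $B$ are analytic tensors
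divided by powers of $N$.

We next find which terms dominate as $\gamma\to\infty$. Of the vectors
$u$, $n$, $e_{(r)}$, $e_{(\theta)}$, only $u$ is large, and by
antisymmetry it can fill at most two of the four slots of the Riemann
tensor. The tetrad components of $\nabla^{l}{\rm Riem}$ are therefore
$O(\gamma^{l+2})$. The one-form $\xi_{\mu}dx^{\mu}$ has only $t$ and
$\phi$ components, which depend only on $r$ and $\theta$. So $\varpi$
interchanges the $(t,\phi)$ and $(r,\theta)$ planes, and is determined
by $\varpi u=\ac$ and $\varpi n=N^{-1/2}\nabla_{n}\xi=O(1)$. As
$u\cdot n=-1$, its tetrad components satisfy
\be
\varpi=\varpi_{0}+O(1),\qquad
\varpi_{0}Y=(\ac\cdot Y)\,n-(n\cdot Y)\,\ac ,
\ee
where $\varpi_{0}=O(\gamma^{2})$. A monomial of weight $d$ in
$\varpi_{0}$ alone is $O(\gamma^{2d})$. Any monomial of weight $d$
which contains $\varpi-\varpi_{0}$, $m$ or the curvature is
$O(\gamma^{2d-2})$. Hence $P_{-4}$ exactly, $P_{-2}$ up to
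$O(\gamma^{2})$, and $P_{0}$ up to $O(\gamma^{6})$ are equal to their
values for a massless field at the origin of Minkowski space, with
Killing vector $u+\varpi_{0}x$ and flow parameter $\tau$. The orbit of
the origin is Letaw's cusped world line~\cite{letaw}.

In this model $P$ can be found in closed form, because
$\varpi_{0}^{2}Y=-|\ac|^{2}(n\cdot Y)n$ and $\varpi_{0}^{3}=0$. The
parametrix is $Z=-\slashed\partial G$ with $G=1/(8\pi^{2}\sigma)$. By
Poincar\'e invariance we may share the displacement between the two
points:
\be
Z_{\tau}(x,x')=\Lambda\,Z(\Phi_{\tau/2}x,\Phi_{-\tau/2}x')\,\Lambda,
\qquad
\Lambda=1-\tfrac14\tau\,\slashed n\slashed{\ac}.
\ee
With $z=|\ac|^{2}\tau^{2}/12$, the separation of the displaced points
at $x=x'=0$ is
\be
X=\tau\left(u+\tfrac12zn\right),\qquad
\sigma=-\tfrac12\tau^{2}(1+z).
\ee
For a vector $Y$ let
$Y_{\pm}=(1\pm\frac18\tau^{2}\varpi_{0}^{2})Y
=Y\mp\frac32z(n\cdot Y)n$. The operator
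$\frac12Y\cdot(\partial-\partial')$ acts on $Z$ as the derivative along
$\cosh(\tau\varpi_{0}/2)Y=Y_{+}$. The spinor trace is
$\tr[\slashed Y\Lambda\Gamma^{\mu}\Lambda]=4Y_{-}^{\mu}$, since the
term linear in $\tau$ vanishes and
$\slashed n\slashed{\ac}\Gamma^{\mu}\slashed n\slashed{\ac}
=2|\ac|^{2}n^{\mu}\slashed n$. Thus
\be
P_{\mu\nu}Y^{\mu}Y^{\nu}
=4Y_{+}^{\mu}Y_{-}^{\nu}\partial_{\mu}\partial_{\nu}G
=\frac{(X\cdot Y_{+})(X\cdot Y_{-})}{\pi^{2}\sigma^{3}}
-\frac{Y_{+}\cdot Y_{-}}{2\pi^{2}\sigma^{2}} .
\ee
Here $Y_{+}\cdot Y_{-}=Y\cdot Y$, $X\cdot Y_{+}=\tau(u+2zn)\cdot Y$ and
$X\cdot Y_{-}=\tau(u-zn)\cdot Y$, so that
\be
P_{\mu\nu}=-\frac{2}{\pi^{2}\tau^{4}}
\left[\frac{4(u+2zn)_{(\mu}(u-zn)_{\nu)}}{(1+z)^{3}}
+\frac{g_{\mu\nu}}{(1+z)^{2}}\right].
\ee
The square bracket has the expansion
\begin{align}
&\left(4u_{\mu}u_{\nu}+g_{\mu\nu}\right)
-2z\left(6u_{\mu}u_{\nu}-2u_{(\mu}n_{\nu)}+g_{\mu\nu}\right)
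\nonumber\\
&\qquad
+z^{2}\left(24u_{\mu}u_{\nu}-12u_{(\mu}n_{\nu)}
-8n_{\mu}n_{\nu}+3g_{\mu\nu}\right)+O(z^{3}).
\end{align}
Substitute the three coefficients into~(\ref{eq:AB}) and put
$n=u-e_{(\phi)}$. The first gives the $\beta^{-4}$ term
of~(\ref{eq:main}), the second gives~(\ref{eq:B}), and the third
gives~(\ref{eq:A}). With~(\ref{eq:res}) and~(\ref{eq:Q}), this
establishes~(\ref{eq:main}).

Finally, passing from tetrad to Boyer-Lindquist components costs at
most a factor $\gamma^{2}$, and $n=O(\gamma^{-1})$ in those components.
The only term which exceeds $O(\gamma^{8})=O(N^{-4})$ is therefore
$24|\ac|^{4}u_{\mu}u_{\nu}/72\pi^{2}$. This is the term displayed
in~(\ref{eq:lead}), and the theorem is proved.

The coefficients can be checked against flat space. For rotation with
angular velocity $\Omega_{0}$ one has $|\ac|\simeq\Omega_{0}/N$ near
the light cylinder. Equations~(\ref{eq:main})--(\ref{eq:B}) then
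reproduce the most singular term at each power of $\beta$ in
Eqs.~(25c)--(25f) of~\cite{aw}, which were obtained from mode sums.

We can now compare with~\cite{ow}. The $\beta^{-4}$ term
of~(\ref{eq:main}) is precisely the isotropic tensor found there, with
pressure proportional to $\alpha^{-4}\gamma^{4}$, and its undetermined
constant is $7\pi^{2}/180\beta^{4}$. However, it is only the third
largest term. The three powers of the temperature contribute
Boyer-Lindquist components of order $\gamma^{10}$, $\gamma^{8}$ and
$\gamma^{6}$. The reason is that the local temperature
$\beta^{-1}N^{-1/2}$ grows as $\gamma$, whereas the acceleration grows
as $\gamma^{2}$. Since $N$ has a simple zero, the true divergence is as
the inverse fifth power of the proper distance from $\SL$.

Subtracting the stress tensor of any state which is Hadamard near $\SL$
changes only $F_{\mu\nu}$. For massless fermions and $a<M$ the Unruh
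state is known to be Hadamard~\cite{unruh}. The past Boulware vacuum is
expected to be regular on $\SL$, as was supposed in~\cite{ow}, though
we do not prove this. For any such reference state, (\ref{eq:A}) shows
that the difference is not isotropic in the rigidly rotating frame.

No other frame does better. With one index lowered, the matrix
in~(\ref{eq:A}) has eigenvalues $3$, $3$ and $-3\pm8\sqrt3\,i$.
Non-real eigenvalues persist under small perturbations, so close to
$\SL$ the stress tensor is of Hawking-Ellis type IV~\cite{he} and has
no time-like eigenvector. It also violates the null energy condition,
since its double contraction with $u+e_{(\phi)}$ is
$-4|\ac|^{4}/9\pi^{2}+O(\gamma^{6})$. Nor can isotropy be recovered by
discarding the temperature-independent terms, as is done in flat space
by normal ordering in the rotating vacuum~\cite{aw}. The difference of
the stress tensors at two temperatures involves no renormalization, and
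by~(\ref{eq:B}) it is
\be
\langle\hat T_{\mu\nu}\rangle_{\beta_{1}}
-\langle\hat T_{\mu\nu}\rangle_{\beta_{2}}
=\left(\beta_{1}^{-2}-\beta_{2}^{-2}\right)
\frac{|\nabla N|^{2}}{12N^{4}}\,\xi_{\mu}\xi_{\nu}+O(N^{-3}).
\ee
In the rigidly rotating frame, the ratio of its energy flux to its
energy density tends to $1/3$, the value found in flat space
in~\cite{ambrus}.

In summary, the HH state of a Dirac field on Kerr space-time has a
divergent stress tensor at every point of the velocity of light
surface, for every mass of the field and with no hypothesis of
isotropy. We have not computed the smooth term $F_{\mu\nu}$, which
depends on the whole exterior. Everything that diverges is determined
by the temperature, the mass of the field and the local geometry,
because light rays of zero co-rotating energy which touch the surface
never return to it.

\end{document}
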